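\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{On Pylyavskyy's equality conjecture for positive bases of the symmetric group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positive bases of the symmetric group algebra were defined by Pylyavskyy.
They include the Kazhdan-Lusztig basis and the $p$-canonical bases at $q=1$.
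Pylyavskyy conjectured that two coefficients of a basis element, taken at comparable permutations,
are equal if and only if the corresponding Kazhdan-Lusztig coefficients are equal.
We prove the ``if'' part for every positive basis in every rank.
We deduce the whole conjecture for the positive bases which expand non-negatively in the Kazhdan-Lusztig basis.
The ``only if'' part for arbitrary positive bases is not settled here.
\end{abstract}

\section{Introduction}

The Kazhdan-Lusztig basis \cite{KL1} specializes at $q=1$ to the basis
\[
C_w=\sum_{u\le w}c_{u,w}\,u,\qquad c_{u,w}=P_{u,w}(1),
\]
of the group algebra $\R\Sn$.
For a simple reflection $s$, multiplication by $1+s$ on either side has a non-negative matrix in this basis.
Goertzen and Williamson asked whether positivity properties of this kind determine the numbers $c_{u,w}$ (see \cite[\S1]{P}).

Pylyavskyy \cite{P} took the positivity of $1+s$, together with unitriangularity and a normalization,
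as the definition of a {\it positive basis} $A_w=\sum_u a_{u,w}\,u$. (See \S2.1.)
He showed that every positive basis has the Robinson-Schensted cells.
There is only one positive basis for $n\le7$, whereas for $n=8$ the positive bases form a nine-dimensional cube.

By the results of Irving \cite{I} and Braden-MacPherson \cite{BM}, we have $c_{u,w}\ge c_{v,w}$ for $u\le v$.
Pylyavskyy conjectured that all positive bases satisfy these inequalities, with the same cases of equality.

\medskip
\noindent{\bf Conjecture.} (\cite[Conjectures 7.1 and 7.2]{P})
{\it For every positive basis and all $u\le v\le w$,
\begin{enumerate}
\item[(a)] $a_{u,w}\ge a_{v,w}$,
\item[(b)] $a_{u,w}=a_{v,w}$ if and only if $c_{u,w}=c_{v,w}$.
\end{enumerate}}

He checked the conjecture for $n\le8$, and proved it for certain pattern-avoiding $w$ and in the following case.

\medskip
\noindent{\bf Theorem A.} (Pylyavskyy \cite[Theorem 6.7 and \S7]{P})\\
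{\it The conjecture holds if $u$ is a smooth point of the Schubert variety of $w$.}
\medskip

By Deodhar's theorem \cite{D}, this is the case $c_{u,w}=c_{v,w}=1$.
Our main theorem allows any common value, and so proves the ``if'' part of (b) in general.

\medskip
\noindent{\bf Theorem B. (Theorem \ref{main})}\\
{\it Let $u\le v\le w$ in $\Sn$. If $c_{u,w}=c_{v,w}$, then $a_{u,w}=a_{v,w}$ for every positive basis.
Moreover, $c_{u,x}=c_{v,x}$ for every $x$ such that $C_x$ occurs in $A_w$.}
\medskip

It follows that (a) and (b) both hold whenever each $A_w$ is a non-negative combination of the $C_x$ (Corollary \ref{dominating}).
We have not been able to prove (a), or the ``only if'' part of (b), for arbitrary positive bases.

We describe two consequences in geometry.
The first concerns the $p$-canonical bases \cite{JW}, whose coefficients are the dimensions of the stalks of parity sheaves.
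These dimensions depend on $p$, but the equalities between them at comparable points do not.
The case of stalks of dimension one is the known description of $p$-smooth loci (see \cite{FW}).
The second concerns characteristic cycles.
Those of simple perverse sheaves on the flag variety can be reducible \cite{KS}.
Nevertheless, for two standard sheaves indexed by comparable permutations,
the multiplicities of a conormal variety differ exactly when the multiplicities of the corresponding simple sheaf differ (Corollary \ref{cc}).

Restrictions on the $C_x$ which can occur in $A_w$ were previously obtained from descent sets and star operations,
by Jensen \cite{J} for $p$-canonical bases and by Pylyavskyy \cite{P} for positive bases.
For bases of canonical type, Baumann \cite{Ba} obtained related restrictions in terms of Mirkovi\'c-Vilonen polytopes.
We replace a descent of $w$ by a rectangle in its permutation matrix, which we call a {\it free box}.
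A box determines a subspace of a subquotient of $\R\Sn$, and we show that every positive basis is compatible with this subspace.
We then show that free boxes account for all the equalities $c_{u,w}=c_{v,w}$.
The second step uses the positivity theorem of Billey-Braden \cite{BB}, differences of rank functions as in Billey-Warrington \cite{BW},
and an induction on $u$ of the kind used by Knutson \cite{Kn}.

\smallskip
The contents of the sections are as follows.
In Section 2, we collect the known facts on positive bases and Kazhdan-Lusztig polynomials which we use.
In Section 3, we define free boxes.
In Section 4, we prove the main results, assuming Proposition \ref{key}.
Section 5 contains the proof of that proposition.

\subsection*{Notations}

We write $\ell$ for the length function, $\le$ for the Bruhat order and $w_0$ for the longest element of $\Sn$.
We put $s_r=(r\ r+1)$, and $b_s=1+s$ for a simple reflection $s$.
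We set $c_{u,w}=0$ if $u\not\le w$.
For a statement $\mathrm{P}$, the symbol $[\mathrm{P}]$ is $1$ if $\mathrm{P}$ is true and $0$ otherwise.

\section{Positive bases of the symmetric group algebra}

\subsection{Positive bases}

\begin{definition}[\cite{P}]
A basis $(A_w)_{w\in\Sn}$ of $\R\Sn$ is {\it positive} if the following hold.
\begin{enumerate}
\item[(U)] $A_w=w+\sum_{\ell(u)<\ell(w)}a_{u,w}\,u$.
\item[(C)] For a simple reflection $s$, $a_{sw,w}\ge1$ if $sw<w$, and $a_{ws,w}\ge1$ if $ws<w$.
\item[(G)] Left and right multiplication by each $b_s$ have non-negative matrices in this basis.
\end{enumerate}
\end{definition}

The basis $(C_w)$ is positive.
For a general positive basis, no assumption is made on the signs of the other $a_{u,w}$, or on the expansion of $A_w$ in the $C_x$.

\begin{proposition}[{\cite[Lemma 2.1 and Proposition 2.4]{P}}]\label{basic}
Let $(A_w)$ be a positive basis.
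\begin{enumerate}
\item[(i)] If $a_{u,w}\ne0$, then $u\le w$.
\item[(ii)] For a simple reflection $s$, the $A_w$ with $ws<w$ form a basis of $\{X\in\R\Sn\mid Xs=X\}$.
\end{enumerate}
\end{proposition}

\subsection{Kazhdan-Lusztig polynomials}

We use the following standard facts. (See \cite{KL1}, and \cite{BW} for (K3).)
\begin{enumerate}
\item[(K1)] If $ws<w$, then $C_ws=C_w$. If $ws>w$, then
\[
C_wb_s=C_{ws}+\sum_{z<w,\ zs<z}\mu(z,w)\,C_z,
\]
where $\mu(z,w)\ge0$, and $\mu(z,w)=1$ if $w$ covers $z$.
\item[(K2)] The maps $x\mapsto x^{-1}$ and $x\mapsto w_0xw_0$ preserve the numbers $c_{u,w}$.
\item[(K3)] If $u(k)=w(k)=1$, then $c_{u,w}=c_{u',w'}$, where $u',w'\in\mathfrak{S}_{n-1}$ are obtained by deleting this entry.
\end{enumerate}

Let $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_k$, and let $W'$ be the subgroup of $\Sn$ preserving each $I_t$.
For $x\in\Sn$, let $\mathrm{pat}(x)\in\prod_t\mathfrak{S}_{|I_t|}$ record the relative order of the values of $x$ on each $I_t$.
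The next theorem is obtained in the proof of the main theorem of \cite{BB}, from Braden's theorem on hyperbolic localization \cite{Br}.

\begin{theorem}[Billey-Braden \cite{BB}]\label{pattern}
For all $u,w\in\Sn$, the element $\sum_{x\in uW'}c_{x,w}\,\mathrm{pat}(x)$ is a non-negative combination of
the Kazhdan-Lusztig basis elements of $\prod_t\mathfrak{S}_{|I_t|}$ at $q=1$.
\end{theorem}

When $W'$ is generated by a transposition, this gives $c_{u,w}\ge c_{v,w}$ for $u\le v$ and all $w$.

\section{Rank functions and free boxes}

\subsection{Rank functions}

A {\it point} is an element $(p,q)$ of $\{0,1,\dots,n\}^2$. We call $p$ its row and $q$ its column.
We write $(p,q)\le(p',q')$ if $p\le p'$ and $q\le q'$, and $(p,q)<(p',q')$ if {\it both} inequalities are strict.
For points $N\le S$, the {\it box} $(N,S]$ is the set of points $X$ with $N<X\le S$.

The {\it dots} of $x\in\Sn$ are the points $(k,x(k))$. Two dots $X<Y$ form an {\it increasing pair}.
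We say that $x$ is {\it decreasing} in a box if the box contains no increasing pair of dots of $x$.

Let $\rk_x(Y)$ be the number of dots $X\le Y$ of $x$.
Then $u\le w$ if and only if $\rk_u\ge\rk_w$ at all points.
If $(i,e)<(j,f)$ are dots of $x$, then passing from $x$ to $x\,(i\ j)$ lowers the rank function by one on $[i,j)\times[e,f)$
and does not change it elsewhere.

\begin{definition}
Let $u\le w$, and put $d=\rk_u-\rk_w$.
A point $Y$ is {\it tight} for $(u,w)$ if $d(Y)=0$.
A box $(N,S]$ is {\it tight} if $N$ and $S$ are tight.
\end{definition}

The points on the boundary of the square are tight. From the definition of $d$,
\begin{equation}\label{row}
d(p,q)-d(p-1,q)=[u(p)\le q]-[w(p)\le q].
\end{equation}
Let $N=(p_0,q_0)\le S=(p_1,q_1)$, and let $\#x$ denote the number of dots of $x$ in $(N,S]$. By inclusion-exclusion,
\begin{equation}\label{count}
\#w+d(N)+d(S)=\#u+d(p_0,q_1)+d(p_1,q_0).
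\end{equation}
In particular, a tight box contains at least as many dots of $w$ as of $u$.

\subsection{Free boxes}

\begin{definition}
A {\it marked permutation} $\bu=(u,E,F)$ is a permutation $u$ with an increasing pair of dots $E=(i,e)<F=(j,f)$.
We put $u^+=u\,(i\ j)$ and
\[
J(\bu,w)=c_{u,w}-c_{u^+,w}\ \ge 0 .
\]
Let $u\le w$. A {\it free box} for $(\bu,w)$ is a tight box which contains $E$ and $F$, and in which $w$ is decreasing.
The pair $(\bu,w)$ is {\it free} if it has a free box.
\end{definition}

The letters $i,j,e,f$ always have this meaning below.

\begin{example}\label{ex}
(i) If $j=i+1$ and $w(i)>w(j)$, then $((i-1,0),(j,n)]$ is a free box. Thus descents are special cases of free boxes.

(ii) Let $w=3415672$, $u=1234567$, $E=(5,5)$ and $F=(6,6)$. Then $u^+=s_5$, which is neither a left nor a right descent of $w$.
The dots of $w$ in the tight box $((4,0),(7,6)]$ are $(5,6)$ and $(7,2)$, so this box is free. Here $c_{u,w}=c_{u^+,w}=2$.

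(iii) Let $w=3412$, $u=1324$, $E=(1,1)$ and $F=(3,2)$.
The minimal tight boxes containing $E$ and $F$ are $((0,0),(4,2)]$ and $((0,0),(3,4)]$.
Each contains an increasing pair of $w$, so $(\bu,w)$ is not free. Here $c_{u,w}=2$ and $c_{u^+,w}=1$.
\end{example}

{\bf Remark.}
The map $x\mapsto x^{-1}$ transposes the dots and the function $d$, and the map $x\mapsto w_0xw_0$ rotates them by a half turn.
Both maps preserve $J$ and freeness. We call them {\it transposition} and {\it rotation}.

\section{The equality theorem for positive bases}

\subsection{The subspace attached to a box}

Fix a positive basis $(A_w)$, points $N=(p_0,q_0)<S=(p_1,q_1)$ and integers $\nu,\sigma$. Put
\[
\cT=\{x\mid \rk_x(N)=\nu,\ \rk_x(S)=\sigma\},\qquad
\cT'=\{x\mid \rk_x(N)\ge\nu,\ \rk_x(S)\ge\sigma\}.
\]
Both $\cT'$ and $\cT'\setminus\cT$ are lower sets for the Bruhat order.
Let $W_{\rm row}$ be the Young subgroup with blocks $(0,p_0]$, $(p_0,p_1]$, $(p_1,n]$, and define $W_{\rm col}$ in the same way from $q_0,q_1$.
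The sets $\cT$ and $\cT'$ are stable under $W_{\rm col}$ on the left and $W_{\rm row}$ on the right.
So $\R\cT$ is a bimodule for these two groups.

Let $X\mapsto\overline{X}$ be the coordinate projection $\R\Sn\to\R\cT$. It is a map of bimodules.
By Proposition \ref{basic} (i), the $A_w$ with $w\in\cT'$ span $\R\cT'$, and $\overline{A}_w=0$ for $w\in\cT'\setminus\cT$.
Hence $(\overline{A}_w)_{w\in\cT}$ is a basis of $\R\cT$, in which the elements $b_s$ of the two groups act by non-negative matrices.
Let $(\overline{A}{}^*_w)_{w\in\cT}$ be the dual basis.

\begin{definition}
For $x,x'\in\cT$, we write $x\sim x'$ if $x$ and $x'$ have the same dots outside $(N,S]$.
Let $\cW\subset\R\cT$ be the span of the sums over the equivalence classes.
Let $\cD$ be the set of $x\in\cT$ which are decreasing in $(N,S]$.
\end{definition}

A class consists of all rearrangements of the dots in the box.
It contains exactly one element of $\cD$, which is its maximum. The space $\cW$ is a sub-bimodule.

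We need some notation for double cosets.
A double coset $\Omega\subset\cT$ is determined by the numbers $\rk_x(p_0,q_1)$ and $\rk_x(p_1,q_0)$ for $x\in\Omega$.
Let $\phi(\Omega)$ be their sum.
If $x\in\Omega$, $x'\in\Omega'\ne\Omega$ and $x\le x'$, then $\phi(\Omega)>\phi(\Omega')$.
Each class lies in one double coset. So $\cW$ and its annihilator decompose as
\[
\cW=\bigoplus_\Omega\cW_\Omega,\qquad \cW^\perp=\bigoplus_\Omega\cW^\perp_\Omega,
\]
where $\cW_\Omega\subset\R\Omega$ and $\cW_\Omega^\perp\subset(\R\Omega)^*$.

We call a row $p\in(p_0,p_1]$ a {\it middle row}.
It is {\it western}, {\it inner} or {\it eastern} for $x$ according as $x(p)\le q_0$, $q_0<x(p)\le q_1$ or $x(p)>q_1$.
The numbers $\alpha,\beta,\gamma$ of rows of these three kinds depend only on the double coset of $x$.

\begin{lemma}\label{genW}
The bimodule $\cW$ is generated by some of the vectors $\overline{A}_y$.
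\end{lemma}

\begin{proof}
Let $y_0$ be the minimum of a double coset $\Omega$.
Its middle rows come in the order western, inner, eastern,
and its dots in the box form the diagonal of a $\beta\times\beta$ square with consecutive rows and columns.
Let $y$ be obtained from $y_0$ by reversing these dots.
By Proposition \ref{basic} (ii), $A_y$ is invariant under permutations of the inner rows of $y$.

Let $x\in\cT$ and $x\le y$.
We have $\rk_x(p_0+\alpha,q_0)\ge\nu+\alpha$ and $\rk_x(N)=\nu$, so the first $\alpha$ middle rows are western for $x$.
We have $\rk_x(p_1-\gamma,q_1)\ge\sigma=\rk_x(S)$, so the last $\gamma$ middle rows are eastern for $x$.
Thus every inner row of $x$ is an inner row of $y$, and the coefficients of $A_y$ are constant on the class of $x$.
Hence $\overline{A}_y\in\cW$.

If moreover $x\in\Omega$, then $y_0\le x\le y$.
So $\rk_x=\rk_y$ outside the interior of the square, and $x\sim y$.
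Therefore the component of $\overline{A}_y$ in $\cW_\Omega$ is the sum over the class of $y$, which generates $\cW_\Omega$.
Its other components lie in spaces $\cW_{\Omega'}$ with $\phi(\Omega')>\phi(\Omega)$.
The lemma follows by descending induction on $\phi$.
\end{proof}

\begin{lemma}\label{genWperp}
The bimodule $\cW^\perp$ is generated by some of the functionals $\overline{A}{}^*_y$.
\end{lemma}

\begin{proof}
If $\beta\le1$, then $\cW^\perp_\Omega=0$. Suppose that $\beta\ge2$, and let $y_1$ be the maximum of $\Omega$.
Its middle rows come in the order eastern, inner, western.
Let $s\in W_{\rm row}$ exchange the first two inner rows, and put $y=y_1s<y_1$.

By Proposition \ref{basic} (i), $\overline{A}{}^*_y(y)=1$, and $\overline{A}{}^*_y(x)=0$ unless $x\ge y$.
For $x\in\cT$, the element $xb_s$ is a combination of the $A_z$ with $z\in\cT'$ and $zs<z$.
Since $ys>y$, we obtain $\overline{A}{}^*_y(xs)=-\overline{A}{}^*_y(x)$.

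Let $x\in\cT$ and $x\ge y$.
We have $\rk_x(p_1-\alpha,q_0)\le\nu=\rk_x(N)$, so none of the first $\gamma+\beta$ middle rows is western for $x$.
We have $\rk_x(p_0+\gamma,q_1)\le\sigma-\alpha-\beta$ and $\rk_x(S)=\sigma$, so none of the last $\beta+\alpha$ middle rows is eastern for $x$.
Thus the two rows exchanged by $s$ are inner for $x$, and $x\sim xs$.
Hence $\overline{A}{}^*_y$ vanishes on every class sum, that is, $\overline{A}{}^*_y\in\cW^\perp$.

The only elements $x\ge y$ of $\Omega$ are $y$ and $y_1$.
So the component of $\overline{A}{}^*_y$ in $\cW^\perp_\Omega$ is $\delta_y-\delta_{y_1}$, where $\delta_x$ denotes the coefficient of $x$.
The two groups act transitively on the pairs consisting of an element $x\in\Omega$ and two of its dots in the box.
Therefore $\delta_y-\delta_{y_1}$ generates all $\delta_x-\delta_{x'}$ such that $x'$ is obtained from $x$ by exchanging two inner rows.
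These span $\cW^\perp_\Omega$.
The other components of $\overline{A}{}^*_y$ lie in spaces $\cW^\perp_{\Omega'}$ with $\phi(\Omega')<\phi(\Omega)$.
The lemma follows by ascending induction on $\phi$.
\end{proof}

\begin{theorem}\label{boxthm}
For every positive basis, the $\overline{A}_w$ with $w\in\cD$ form a basis of $\cW$.
\end{theorem}

\begin{proof}
The group algebras of $W_{\rm row}$ and $W_{\rm col}$ are spanned by products of the $b_s$.
By Lemmas \ref{genW} and \ref{genWperp}, the space $\cW$ is spanned by non-negative combinations of the $\overline{A}_w$,
and $\cW^\perp$ is spanned by non-negative combinations of the $\overline{A}{}^*_w$.
Let $I$ and $I'$ be the sets of indices which occur in the first and in the second family.
A non-negative vector and a non-negative functional pair to zero only if their supports are disjoint.
Hence $I\cap I'=\emptyset$, and
\[
|\cT|=\dim\cW+\dim\cW^\perp\le|I|+|I'|\le|\cT| .
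\]
So the $\overline{A}_w$ with $w\in I$ form a basis of $\cW$.
If $w\in I$, then every element of the class of $w$ occurs in $A_w$, so $w$ is the maximum of its class.
Thus $I\subset\cD$. Since $|\cD|=\dim\cW$, we have $I=\cD$.
\end{proof}

\subsection{The equality theorem}

To apply Theorem \ref{boxthm}, we need enough free boxes.
They are supplied by the following proposition, whose proof occupies Section 5.

\begin{proposition}\label{key}
Let $\bu$ be a marked permutation and $u\le w$. If $J(\bu,w)=0$, then $(\bu,w)$ is free.
\end{proposition}

For a positive basis, we write $A_w=\sum_{x\le w}m_{x,w}\,C_x$. Note that $m_{w,w}=1$.

\begin{theorem}\label{main}
Let $(A_w)$ be a positive basis. Suppose that $u\le v\le w$ and $c_{u,w}=c_{v,w}$. Then
\begin{enumerate}
\item[(i)] $a_{u,w}=a_{v,w}$,
\item[(ii)] $c_{u,x}=c_{v,x}$ for every $x$ with $m_{x,w}\ne0$.
\end{enumerate}
\end{theorem}

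\begin{proof}
The number $c_{y,w}$ is constant as $y$ runs through a saturated chain from $u$ to $v$.
So we may assume that $v=u^+$ for a marked permutation $\bu$.
By Proposition \ref{key}, $(\bu,w)$ has a free box $(N,S]$.
We apply \S4.1 with $\nu=\rk_w(N)$ and $\sigma=\rk_w(S)$.
Then $w\in\cD$, both $u$ and $v$ lie in $\cT$, and $u\sim v$.
By Theorem \ref{boxthm}, $\overline{A}_w\in\cW$. This proves (i).

Next, $\overline{A}_w=\sum_{x\in\cT}m_{x,w}\,\overline{C}_x$, and Theorem \ref{boxthm} also applies to the basis $(C_x)$.
Let $m_{x,w}\ne0$.
If $x\in\cT$, then $x\in\cD$, so $\overline{C}_x\in\cW$ and $c_{u,x}=c_{v,x}$.
Otherwise $x\in\cT'\setminus\cT$, and $c_{u,x}=c_{v,x}=0$.
\end{proof}

\begin{corollary}
If $C_x$ occurs in $A_w$ for some positive basis, then $c_{x,w}>c_{v,w}$ for all $v>x$.
\end{corollary}

\begin{proof}
Otherwise $c_{v,w}=c_{x,w}>0$, so $v\le w$. Then Theorem \ref{main} (ii) gives $1=c_{x,x}=c_{v,x}=0$.
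\end{proof}

\begin{corollary}\label{dominating}
Parts (a) and (b) of the conjecture hold for every positive basis with all $m_{x,w}\ge0$.
The positive bases for which both parts hold form an open subset of the set of all positive bases.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, both parts hold if and only if $a_{u,w}>a_{v,w}$ for all $u\le v\le w$ with $c_{u,w}>c_{v,w}$.
This is an open condition. If all $m_{x,w}\ge0$, it follows from
\[
a_{u,w}-a_{v,w}=\sum_x m_{x,w}\,(c_{u,x}-c_{v,x})\ \ge\ c_{u,w}-c_{v,w}.\qedhere
\]
\end{proof}

\subsection{Parity sheaves and characteristic cycles}

The $p$-canonical basis has non-negative structure constants and expands non-negatively and unitriangularly
in the Kazhdan-Lusztig basis \cite[Proposition 4.2]{JW}.
So Corollary \ref{dominating} applies to its specialization at $q=1$.

\begin{corollary}
For every prime $p$ and all $u\le v\le w$ in $\Sn$, we have ${}^pP_{u,w}(1)={}^pP_{v,w}(1)$ if and only if $P_{u,w}(1)=P_{v,w}(1)$.
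\end{corollary}

Let $\Delta_x$ and $IC_x$ be the standard and the simple perverse sheaf attached to the Schubert cell of $x$, with complex coefficients.
Then $[\Delta_x:IC_z]=c_{w_0x,w_0z}$.
Let $\kappa_{y,x}$ be the multiplicity of the conormal variety of the cell of $y$ in the characteristic cycle of $\Delta_x$.
Define $\Lambda_y\in\R\Sn$ by $x=\sum_y\kappa_{y,x}\Lambda_y$.
By Kashiwara-Tanisaki \cite{KT}, this is the basis given by the components of the Steinberg variety.
By Kazhdan-Lusztig \cite{KL2} and Hotta \cite{H}, multiplication by $b_s$ on either side has a non-negative matrix in the basis $(\Lambda_y)$.

\begin{corollary}\label{cc}
Let $y\le x'\le x$. Then $\kappa_{y,x}=\kappa_{y,x'}$ if and only if $[\Delta_x:IC_y]=[\Delta_{x'}:IC_y]$.
\end{corollary}

\begin{proof}
Put $A_w=\sum_u\kappa_{w_0w,w_0u}\,u$.
Up to translation by $w_0$, this is the dual basis of $(\Lambda_y)$, so it satisfies (G).
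Characteristic cycles are additive, so $A_w=\sum_z m_{z,w}C_z$,
where $m_{z,w}$ is the multiplicity of the conormal variety of $w_0w$ in the characteristic cycle of $IC_{w_0z}$.
These numbers are non-negative, they vanish unless $z\le w$, and $m_{w,w}=1$.
Hence (U) and (C) hold, and Corollary \ref{dominating} applies to $w_0x\le w_0x'\le w_0y$.
\end{proof}

\section{Proof of Proposition \ref{key}}

We show that $J(\bu,w)>0$ whenever $u\le w$ and $(\bu,w)$ is not free.
The proof moves $u$ upwards in the Bruhat order, changing $w$ when necessary, in such a way that the pair never becomes free.

\subsection{Inequalities for $J$}

Let $s=s_r$ with $(r,r+1)\ne(i,j)$.
We denote by $\bu s$ the permutation $us$, marked at its dots in the columns $e$ and $f$. Then $(us)^+=u^+s$.
By (K1),
\begin{equation}\label{descJ}
J(\bu,w)=J(\bu s,w)\qquad\text{if } ws<w .
\end{equation}

\begin{definition}
An index $r$ is {\it admissible} for $\bu$ if $u(r)<u(r+1)$, $r\ne i-1$, $r\ne j$ and $(r,r+1)\ne(i,j)$.
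\end{definition}

\begin{lemma}\label{ineq}
Let $\bu$ be a marked permutation and $w\in\Sn$.
\begin{enumerate}
\item[(i)] If $\bu'$ is obtained from $\bu$ by exchanging the rows of an increasing pair of unmarked dots, then $J(\bu,w)\ge J(\bu',w)$.
\item[(ii)] If $r$ is admissible and $s=s_r$, then $J(\bu,w)\ge J(\bu s,w)$.
\item[(iii)] Suppose in addition that $ws>w$. Let $z=ws$, or let $z$ be covered by $w$ with $zs<z$. Then $2J(\bu,w)\ge J(\bu,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Theorem \ref{pattern} with $W'\cong\mathfrak{S}_2\times\mathfrak{S}_2$.
The difference $J(\bu,w)-J(\bu',w)$ is the coefficient of the Kazhdan-Lusztig basis element indexed by the identity.

(ii) If $\{r,r+1\}\cap\{i,j\}=\emptyset$, this is (i). Otherwise we may assume by rotation that $i<r$ and $r+1=j$.
The patterns of $u,\ u^+,\ us,\ u^+s$ on the rows $i,r,j$ are either $213,312,231,321$ or $123,321,132,312$.
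In $\mathfrak{S}_3$ we have $c_{x,z}=[x\le z]$. So by Theorem \ref{pattern} it is enough to check that
\begin{align*}
[213\le z]-[312\le z]&\ge[231\le z]-[321\le z],\\
[123\le z]-[321\le z]&\ge[132\le z]-[312\le z]
\end{align*}
for all $z\in\mathfrak{S}_3$.
The first right hand side is non-zero only for $z=231$, and the second only for $z=132,231$.
In these cases both sides are $1$.

(iii) Taking the coefficient of $u$ minus the coefficient of $u^+$ in (K1), we obtain
\[
J(\bu,w)+J(\bu s,w)=J(\bu,ws)+\sum_{z'<w,\ z's<z'}\mu(z',w)\,J(\bu,z').
\]
All terms are non-negative, so the assertion follows from (ii).
\end{proof}

\subsection{Free boxes and descents}

If $u\le w$ and $ws<w$, then $us\le w$ by the lifting property.

\begin{lemma}\label{descent}
Let $u\le w$, $s=s_r$, $ws<w$ and $(r,r+1)\ne(i,j)$. Then $(\bu,w)$ is free if and only if $(\bu s,w)$ is free.
\end{lemma}

\begin{proof}
The statement is symmetric in $\bu$ and $\bu s$. Let $((p_0,q_0),(p_1,q_1)]$ be a free box for $(\bu,w)$.
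The functions $\rk_u$ and $\rk_{us}$ agree outside row $r$.
So if $p_0\ne r$ and $p_1\ne r$, the box is also free for $(\bu s,w)$.
By rotation, it is enough to show that a free box with $p_1=r$ can be replaced by one with $p_1=r\pm1$ and the same $p_0$.

Suppose that $w(r)>q_1$. By (\ref{row}), $d(r-1,q_1)=0$ and $u(r)>q_1$.
So $F$ is not in row $r$, and we can replace $p_1$ by $r-1$.

Suppose that $w(r)\le q_1$. Then $w(r+1)<q_1$, and $d(r+1,q_1)=0$ by (\ref{row}). We replace $p_1$ by $r+1$.
If the dot $(r+1,w(r+1))$ lies in the new box, then so does $(r,w(r))$, which has the smallest column among the old dots.
Hence $w$ is still decreasing.
\end{proof}

\subsection{Free boxes and ascents}

\begin{lemma}\label{ascent}
Let $u\le w$, $s=s_r$, $us>u$, $ws>w$ and $(r,r+1)\ne(i,j)$. Suppose that $(\bu,w)$ is not free.
Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $(\bu,ws)$ is not free.
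\item[(ii)] $us\le w$, and $(\bu s,w)$ is not free.
\item[(iii)] There is $z$ covered by $w$ such that $zs<z$, $u\le z$, and $(\bu,z)$ is not free.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume that (i) and (ii) fail, and construct $z$.
Unless we say otherwise, $d$ and tightness refer to $(u,w)$.
Let $G=(r,g)<H=(r+1,h)$ be the dots of $w$ in the rows $r$ and $r+1$.
Call a box {\it nearly free} if it is tight, contains $E,F,G,H$, and contains no increasing pair of $w$ other than $(G,H)$.
In a nearly free box, the dots of $w$ in rows $<r$ have column $>h$, and those in rows $>r+1$ have column $<g$.

\smallskip
{\bf Claim 1.} {\it There is a nearly free box.}

Let $B=(N,S]$ be a free box for $(\bu,ws)$, with $N=(p_0,q_0)$ and $S=(p_1,q_1)$.
Since $\rk_u\ge\rk_w\ge\rk_{ws}$, the points $N$ and $S$ are tight and do not lie in $\{r\}\times[g,h)$.
As $(\bu,w)$ is not free, $B$ contains an increasing pair of $w$. So $B$ meets row $r$ or row $r+1$.

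Suppose that $p_1=r$. Then $G$ belongs to this pair, so $q_0<g\le q_1$, and hence $h\le q_1$.
Thus the dot $(r,h)$ of $ws$ lies in the last row of $B$, and the other dots in $B$ have column $>h$.
None of them forms an increasing pair with $G$, a contradiction. By rotation, $p_0\ne r$.

Hence $B$ meets both rows.
Exchanging two adjacent rows changes the relative position only of the two dots in these rows.
So $(G,H)$ is the only increasing pair of $w$ in $B$.

\smallskip
{\bf Claim 2.} {\it We have $us\le w$.}

Otherwise $d(r,q)=0$ for some $q$ with $u(r)\le q<u(r+1)$.
By (\ref{row}), $g\le q<h$ and $d(r-1,q)=d(r+1,q)=0$.
The tight boxes $(N,(r-1,q)]$ and $((r+1,q),S]$ contain no dot of $w$.
By (\ref{count}), they contain no dot of $u$, and the points $(p_0,q)$ and $(p_1,q)$ are tight.
If $e>q$, then $((p_0,q),S]$ is a free box. If $f\le q$, then $(N,(p_1,q)]$ is a free box.
If $e\le q<f$, then $i\ge r$ and $j\le r+1$. All three cases are excluded by the hypotheses.

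\smallskip
Since (ii) fails, $(\bu s,w)$ has a free box $B'=(N',S']$.
One of $N',S'$ lies in row $r$, as otherwise $B'$ would be free for $(\bu,w)$.
By rotation, we may assume that $S'=(r,q')$.
Then $i<r$, so a point $M<E$ is tight for $(u,w)$ if and only if it is tight for $(us,w)$.
For such a tight point, $(M,S']$ contains at least two dots of $w$, by (\ref{count}) for $(us,w)$. Hence:
\begin{equation}\label{star}
\text{for every tight $M<E$, the box $(M,S']$ contains a dot of $w$ in a row $<r$.}
\end{equation}

Suppose that $(M,S]$ is nearly free.
Then the dot in (\ref{star}) has column $>h$, whether it lies in $(M,S]$ or in a column beyond this box.
Taking $M=N$, we see that $q'>h$.
By (\ref{row}) for $(us,w)$, the point $S''=(r+1,q')$ is tight for $(us,w)$, and hence for $(u,w)$. Also $F\le S''$.

Among the dots of $w$ with row $<r$ and column in $(g,q']$, let $X=(k,\xi)$ be the one with the largest row.
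By the previous paragraph, $X$ exists and $k>p_0$. It follows that $\xi>h$.

\smallskip
{\bf Claim 3.} {\it The nearly free box $B=(N,S]$ can be chosen so that $X\in B$ and $N$ is maximal among the tight points $<E$.}

Suppose that $X\notin B$, that is, $\xi>q_1$.
Every dot of $w$ in $B'$ with row $<r$ has column $>g$.
Indeed, either $G$ lies in the last row of $B'$, or $g$ is at most the column of $N'$.
So these dots have row $\le k$. By (\ref{star}) there is at least one of them, so $k$ exceeds the row of $N'$.
Also $\xi>q_1\ge f$ exceeds the column of $N'$. Thus $X\in B'$.
Since $w$ is decreasing in $B'$, all these dots have column $\ge\xi>h$.
Hence $(G,H)$ is the only possible increasing pair in the tight box $(N',S'']$.
This box contains $E$ and $F$ and is not free, so it is nearly free. We take it as $B$.

Now $X\in B$. Let $M\ge N$ be maximal among the tight points $<E$.
The box $(M,S]$ is not free, so it is nearly free. In particular the column of $M$ is less than $g$.
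The dot in (\ref{star}) has column in $(h,q']$, so $k$ exceeds the row of $M$.
Thus $X\in(M,S]$, and we replace $N$ by $M$. This proves Claim 3.

\smallskip
We keep the notation $N=(p_0,q_0)$, $S=(p_1,q_1)$ for the new box.
A dot of $w$ in $B$ with row in $(k,r)$ would have column in $(h,\xi)$, contrary to the choice of $X$. Therefore:
\begin{equation}\label{east}
\text{every dot of $w$ with row in $(p_0,r)$ and column $>q_0$ has column $\ge\xi$.}
\end{equation}

Put $z=w\,(k\ r)$. It is obtained from $w$ by replacing $X$ and $G$ with
\[
X'=(k,g)\quad\text{and}\quad G'=(r,\xi).
\]
By the choice of $X$, the permutation $w$ covers $z$. Since $\xi>h$, we have $zs<z$.
The function $\rk_z-\rk_w$ is $1$ on $R=[k,r)\times[g,\xi)$ and $0$ elsewhere.

\smallskip
{\bf Claim 4.} {\it We have $u\le z$. A box which contains $E,F$ and is tight for $(u,z)$ is tight for $(u,w)$.}

Let $Y=(p,q)\in R$. By (\ref{east}), the box $(N,Y]$ contains no dot of $w$. So by (\ref{count}),
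\[
d(Y)=\#\{\text{dots of $u$ in }(N,Y]\}+d(p_0,q)+d(p,q_0).
\]
By the maximality of $N$, we have $d(p_0,q)\ge1$ if $q<e$, and $d(p,q_0)\ge1$ if $p<i$.
If $q\ge e$ and $p\ge i$, then $E\in(N,Y]$.
Hence $d(Y)\ge1$ in all cases, and $d(Y)\ge2$ if $Y<E$ or $Y\ge F$. This proves Claim 4.

\smallskip
{\bf Claim 5.} {\it The pair $(\bu,z)$ is not free.}

Suppose that $\tilde B=(\tilde N,\tilde S]$ is a free box for $(\bu,z)$, with $\tilde N=(\tilde p_0,\tilde q_0)$ and $\tilde S=(\tilde p_1,\tilde q_1)$.
By Claim 4, the boxes $\tilde B$, $(N,\tilde S]$ and $(\tilde N,S]$ are tight. They contain $E$ and $F$.
So each of them contains an increasing pair of $w$.
Such a pair in $\tilde B$ consists of one of $X,G$ and a common dot $Y$ of $w$ and $z$.
No dot of $z$ in $\tilde B$ forms an increasing pair with $Y$. We distinguish four cases.

{\it Case 1: $Y<X$.}
Since $Y<G'$, we have $G'\notin\tilde B$, so $\tilde p_1<r$.
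The column of $Y$ exceeds $g$, as otherwise $Y<X'$ and $X'\in\tilde B$.
Since $Y\notin B$, the row of $Y$ is at most $p_0$.
By (\ref{east}), every dot $Z$ of $w$ in $(N,\tilde S]$ satisfies $Y<Z$, and hence lies in $\tilde B$.
So $Z=X$, and $(N,\tilde S]$ contains no increasing pair. This is a contradiction.

{\it Case 2: $X<Y$.}
Since $X'<Y$, we have $X'\notin\tilde B$, so $\tilde q_0\ge g$.
The row of $Y$ is less than $r$, as otherwise $G'<Y$ and $G'\in\tilde B$.
Since $Y\notin B$, the column of $Y$ exceeds $q_1$.
A dot $Z$ of $w$ in $(\tilde N,S]$ with row $\le p_0$ would be a dot of $z$ in $\tilde B$ with $Z<Y$.
So all dots of $w$ in $(\tilde N,S]$ lie in $B$, and they are different from $G$.
Hence this box contains no increasing pair. This is a contradiction.

{\it Case 3: $Y<G$.}
Since $Y<G'$, we have $G'\notin\tilde B$, so $\tilde q_1<\xi$.
The row of $Y$ exceeds $k$, as otherwise $Y<X'$ and $X'\in\tilde B$.
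Since $Y\notin B$, the column of $Y$ is at most $q_0$.
By (\ref{east}), every dot $Z$ of $w$ in $(N,\tilde S]$ has row $\ge r$. So $Y<Z$, and $Z\in\tilde B$.
Hence $Z=G$, and $(N,\tilde S]$ contains no increasing pair. This is a contradiction.

{\it Case 4: $G<Y$.}
Since $X'<Y$, we have $X'\notin\tilde B$, so $\tilde p_0\ge k$.
By (\ref{star}), the box $(\tilde N,S']$ contains a dot $Z$ of $w$ with row in $(k,r)$.
By the choice of $X$, its column is less than $g$.
So $Z<G<Y$, and $Z$ is a dot of $z$ in $\tilde B$. This is a contradiction.

This proves Claim 5, and (iii) holds.
\end{proof}

\subsection{The block diagonal case}

When no admissible index is left, we use a transposition which is not simple.

\begin{lemma}\label{block}
Let $1\le l\le n-3$, $i=l+1$, $j=l+2$, and
\[
u=(\,l,\dots,2,1,\ \ l+1,\ l+2,\ \ n,n-1,\dots,l+3\,)
\]
in one-line notation. Suppose that $u\le w$, that $(\bu,w)$ is not free, and that $w^{-1}(1)>j$ and $w^{-1}(n)<i$.
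Then there is $\bu'$ as in Lemma \ref{ineq} (i) such that $u'\le w$ and $(\bu',w)$ is not free.
\end{lemma}

\begin{proof}
By Example \ref{ex} (i), $w(i)<w(j)$. Put $\rho=w^{-1}(1)$ and $u'=u\,(l\ \rho)$.
The rank function drops by one on $R=[l,\rho)\times[1,u(\rho))$.
For $(p,q)\in R$, we have $\rk_u(p,q)=\min(p,q,l+2)$. On the other hand,
\[
\rk_w(p,q)\le p-1,\qquad \rk_w(p,q)\le q-1,\qquad \rk_w(p,q)\le\rk_w(\rho,q)-1\le l+1 .
\]
The first inequality holds since $w^{-1}(n)\le p$ and $q<n$. The others hold since $p<\rho$ and $\rk_u(\rho,q)\le l+2$.
Hence $u'\le w$.

Suppose that $(\bu',w)$ has a free box $(N',S]$.
If $S=(p,q)\in R$, then $\rk_w(S)=l+1$ and $\rk_u(\rho,q)=l+2$.
So $(\rho,1)$ is the only dot of $w$ with row in $(p,\rho]$ and column $\le q$, and $(\rho,q)$ is tight for $(u,w)$.
If we replace $S$ by $(\rho,q)$, then $w$ is still decreasing in the box.
So we may assume that $S=(p_1,q_1)$ is tight for $(u,w)$.

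Then $N'$ is not tight for $(u,w)$, so $N'\in R$. Thus $N'=(l,q_0)$ with $1\le q_0\le l$ and $\rk_w(N')=q_0-1$.
The dots of $w$ in the columns $2,\dots,q_0$ therefore have row $\le l$, and so $w(i)>q_0$.
Since $w(i)<w(j)$ and $w$ is decreasing in the box, we get $w(j)>q_1$.
We have found a point $S=(p_1,q_1)\ge F$, tight for $(u,w)$, and a number $q_0$ such that
\begin{equation}\label{first}
q_0<w(i),\qquad q_1<w(j),\qquad w\text{ is decreasing in }((i-1,q_0),S].
\end{equation}

The hypotheses are invariant under rotation, so the rotated construction gives a second candidate $\bu''$.
Suppose that $(\bu'',w)$ is free as well.
Then there are a point $N=(p_0',q_0')<E$, tight for $(u,w)$, and a number $q_1'$ such that
\begin{equation}\label{second}
w(i)\le q_0',\qquad w(j)\le q_1',\qquad w\text{ is decreasing in }(N,(j,q_1')].
\end{equation}
Now
\[
q_0<w(i)\le q_0'<q_1<w(j)\le q_1' .
\]
So $(i,w(i))$ lies in the box of (\ref{first}), and $(j,w(j))$ lies in the box of (\ref{second}). Neither lies in $(N,S]$.
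A dot of $w$ in $(N,S]$ with row $>i$ would form an increasing pair with $(i,w(i))$ in the first box.
A dot with row $<j$ would form an increasing pair with $(j,w(j))$ in the second box.
Thus the tight box $(N,S]$ contains $E$ and $F$ but no dot of $w$. This contradicts (\ref{count}).
Hence $\bu'$ or $\bu''$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $u\le w$, and suppose that $(\bu,w)$ is not free.
We prove $J(\bu,w)>0$ by induction on $n$, and for fixed $n$ by descending induction on $\ell(u)$, for all markings and all $w$ at once.
If $u^+\not\le w$, then $J(\bu,w)=c_{u,w}>0$. So we assume that $u^+\le w$. By Example \ref{ex} (i), $w(i)<w(j)$ if $j=i+1$.

We have the following three reductions, together with their images under rotation and transposition.

\smallskip
(R1) {\it Suppose that $u(r)<u(r+1)$, $w(r)>w(r+1)$ and $(r,r+1)\ne(i,j)$.}
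By Lemma \ref{descent}, $(\bu s_r,w)$ is not free. By (\ref{descJ}) and induction, $J(\bu,w)=J(\bu s_r,w)>0$.

\smallskip
(R2) {\it Suppose that $r$ is admissible.}
Put $s=s_r$. By (R1), we may assume that $ws>w$, and we apply Lemma \ref{ascent}.
In case (ii), Lemma \ref{ineq} (ii) and induction give $J(\bu,w)\ge J(\bu s,w)>0$.
In case (i), put $z=ws$. In cases (i) and (iii), we have $zs<z$ and $(\bu,z)$ is not free.
So $J(\bu,z)>0$ by (R1) applied to $z$, and $J(\bu,w)>0$ by Lemma \ref{ineq} (iii).

\smallskip
(R3) {\it Suppose that $u$ and $w$ have a common unmarked dot in column $1$.}
Delete its row and column. By (K3), this does not change $J$.
The common dot does not contribute to $d$. So a free box for the smaller pair would give a free box for $(\bu,w)$ which avoids column $1$.
Hence the smaller pair is not free, and $J(\bu,w)>0$ by induction on $n$.

\smallskip
Suppose that none of the reductions applies.
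There is an $r\in[i,j)$ with $u(r)<u(r+1)$, and it is not admissible. So $j=i+1$.
Also $u$ is decreasing on $[1,i-1]$ and on $[j+1,n]$.
By transposition, $f=e+1$, and $u^{-1}$ is decreasing on $[1,e-1]$ and on $[f+1,n]$.

If $u$ had a dot with row $>j$ and column $<e$, then $u(n)=1$. Then $w(n)=1$ as well, and (R3) would apply.
By rotation, $u$ has no dot with row $<i$ and column $>f$.
So $u$ has the form displayed in Lemma \ref{block}, for some $l$ with $0\le l\le n-2$.

Put $\rho=w^{-1}(1)$. We have $\rho\ne j$, since $w(i)<w(j)$.
If $l=0$, then $u^+\le w$ gives $\rho\ge j$.
If $l\ge1$, then $u\le w$ gives $\rho\ge l$, while $\rho=l$ is excluded by (R3) and $\rho=l+1$ by (R1).
Hence $w^{-1}(1)>j$. By rotation, $w^{-1}(n)<i$. In particular $1\le l\le n-3$.

Let $\bu'$ be given by Lemma \ref{block}. Then $\ell(u')>\ell(u)$.
By Lemma \ref{ineq} (i) and induction, $J(\bu,w)\ge J(\bu',w)>0$.
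\end{proof}

\end{document}
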